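# Quantum Tomography at Colliders: Without Decays or Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinematic approach to collider tomography assigns a spin state to each event without using decays, but it takes that state from an assumed production amplitude. We show that rates measured with polarized beams can replace the amplitude. For any exclusive $2\to2$ reaction of spin-1/2 particles, we find in closed form the concurrence that the rates guarantee for some beam setting. It is nonzero exactly when the cross-section matrix has rank at least three and does not factorize. If the interaction conserves $PT$ and absorptive phases are absent, the rates fix the whole density matrix, event by event, up to rotations and exchange of the two spins. For annihilation that conserves $C$ and $P$, one azimuthal asymmetry bounds the concurrence to all orders.

## I. Introduction

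The spins of a fermion pair produced at a collider form a two-qubit system. Their state is usually reconstructed from decay angles [1], and entanglement of top quarks has been observed in this way [2]. Cheng, Han and Low [3] proposed a kinematic approach that also covers stable particles. One measures the scattering angle $\Theta$ and the speed $\beta$, and evaluates a calculated density matrix $\rho(\Theta,\beta)$.

The entanglement found in this way comes from the calculation. In the example $pp\to Z\to\mu^+\mu^-$ of Ref. [3], the angular distribution is $\frac38(1+\cos^2\Theta)$ for all muon couplings, while the concurrence is proportional to $|g_A^2-g_V^2|$. A theory with $g_V=g_A$ gives the same distribution and no entanglement.

Later studies of polarized beams [4,5] also start from specified amplitudes. Two recent works come closer to removing this input. Chen and Peng [6] find the least concurrence compatible with the decay distribution of a vector particle, assuming a tree-level vector-current vertex. Reference [7] relates beam asymmetries in $e^+e^-\to\tau^+\tau^-$ to the mixedness of the pair. In quantum information, Cai *et al.* [8] showed that the overlaps within a set of states can force one of them to be entangled, and bounded the amount numerically.

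In this Letter we determine what polarized rates imply about the outgoing spins when the amplitude is unknown. Our main results are an exact entanglement bound that uses no symmetry, Eq. (7), and a reconstruction of the state that uses one symmetry, Eq. (9). To our knowledge neither has appeared before. We assume quantum mechanics and calibrated beam polarizations. The reaction is taken to be exclusive, and Appendix B bounds the effect of relaxing this.

## II. From Rates to Quantum States

### A. The Cross-Section Matrix

At fixed momenta the amplitude is a nonzero $4\times4$ matrix $M$ in spin space. Absorbing the flux and phase-space factors,

$$
\frac{d\sigma}{d\Omega}=\operatorname{Tr}(G\rho_{\rm in}),\qquad
\rho=\frac{M\rho_{\rm in}M^\dagger}{\operatorname{Tr}(G\rho_{\rm in})},\qquad G=M^\dagger M. \tag{1}
$$

Here $G$ is the cross-section matrix of spin physics [9], summed over final spins. For beam polarization vectors $P$ and $P'$,

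$$
\frac{d\sigma}{d\Omega}=\sigma_0\left(1+A^+_iP_i+A^-_jP'_j+A_{ij}P_iP'_j\right), \tag{2}
$$

and $G=\sigma_0(1+A_i^+\sigma_i\otimes1+A_j^-1\otimes\sigma_j+A_{ij}\sigma_i\otimes\sigma_j)$. Counting events therefore measures $G$, even with partially polarized beams. The amplitudes compatible with the data are $M=UG^{1/2}$, with $U$ any unitary matrix.

We use the magic basis [10],

$$
\frac{|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle}{\sqrt2},\quad
i\frac{|{\uparrow\uparrow}\rangle-|{\downarrow\downarrow}\rangle}{\sqrt2},\quad
i\frac{|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle}{\sqrt2},\quad
\frac{|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle}{\sqrt2}.
$$

Transposes and real parts always refer to this basis. It has the following standard properties [10,11].

- Reversing both spins is complex conjugation.
- $SU(2)\otimes SU(2)=SO(4)$ and $SL(2,\mathbb C)\otimes SL(2,\mathbb C)=SO(4,\mathbb C)$.
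- Exchange of the two spins is $S=\operatorname{diag}(1,1,1,-1)$.

The concurrence of a pure state $w$ is

$$
\mathcal C(w)=|w^Tw|/w^\dagger w. \tag{3}
$$

Thus product states obey $w^Tw=0$, and real vectors are maximally entangled.

For a unit vector $w$, choose the phase so that $w^Tw\ge0$. Its real and imaginary parts are then orthogonal, with squared norms $(1\pm\mathcal C)/2$. Hence the maximum of $|x^Tw|^2$ over real unit vectors $x$ is $(1+\mathcal C)/2$. Averaging over an optimal decomposition of a mixed state gives the familiar bound

$$
\mathcal C(\rho)\ge2x^T\rho\,x-1. \tag{4}
$$

Finally, let $a_1\ge a_2\ge|a_3|$ be the singular values of $A_{ij}$, with $a_3$ given the sign of $-\det A$. Local rotations bring $A$ to $-\operatorname{diag}(a_1,a_2,a_3)$. The single-spin terms of $G$ are imaginary, so the eigenvalues of $\operatorname{Re}G/\operatorname{Tr}G$ are, in decreasing order,

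$$
\tfrac14\left(1+a_1+a_2+a_3,\;\;1+a_1-a_2-a_3,\;\;1-a_1+a_2-a_3,\;\;1-a_1-a_2+a_3\right). \tag{5}
$$

### B. Without Symmetry: The Certified Concurrence

The unknown $U$ can turn any single outgoing state into a product state. The same $U$, however, must serve for every beam setting. We therefore define

$$
\mathcal E(M)=\sup_{\psi}\mathcal C(M\psi),\qquad
\mathcal C_*(G)=\inf_{M^\dagger M=G}\mathcal E(M), \tag{6}
$$

where $\psi$ runs over pure product states with $M\psi\neq0$. The first quantity is the concurrence that the reaction can generate from independent beams. The second is the largest value of it that the data guarantee.

Let $\lambda_1\ge\dots\ge\lambda_4$ be the square roots of the eigenvalues of $G\tilde G$, where $\tilde G$ is $G$ with $A^\pm\to-A^\pm$.

**Result 1.** *The infimum in Eq. (6) is attained, and*

$$
\boxed{\;\mathcal C_*(G)=\begin{cases}\dfrac{\lambda_1-\lambda_4}{\lambda_1+\lambda_4},&\operatorname{rank}G\ge3,\\[2mm]0,&\operatorname{rank}G\le2.\end{cases}\;} \tag{7}
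$$

*It equals 1 at rank three. At rank four it vanishes if and only if $G=G_1\otimes G_2$.*

The proof is in Appendix A. The vanishing condition is a form of the classical description of linear maps that preserve product vectors [12]. Equation (7) supplies its sharp quantitative version for two qubits.

When the single-spin asymmetries vanish and the rank is at least three, Eq. (5) gives

$$
\mathcal C_*=\frac{a_1+a_2}{1+a_3}. \tag{8}
$$

The rates do not reveal which beam setting is best. However, if $\mathcal C_*>0$, then $(M\psi)^T(M\psi)$ is a nonzero polynomial in the two beam spinors. Almost every fully polarized setting then produces an entangled pure state, and every such state violates a Bell inequality [13].

### C. With $PT$ Symmetry: The Density Matrix

The antiunitary operation $PT$ preserves momenta and reverses spins. If it is a symmetry, it maps the transition operator to its adjoint. Without absorptive parts that operator is Hermitian, so $M$ is real in the magic basis up to an overall phase. A common Breit–Wigner factor does not affect this property.

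The condition holds at tree level in QED, with arbitrary real form factors and with new $PT$-conserving exchanges of any spin. Blasone *et al.* [14] used this Bell-basis structure of QED amplitudes to show that maximal entanglement is preserved in scattering. We use it to invert Eq. (1).

**Result 2.** *If $M$ is real up to a phase, then for every initial state*

$$
\boxed{\;\rho=L\,\frac{G^{1/2}\rho_{\rm in}G^{1/2}}{\operatorname{Tr}(G\rho_{\rm in})}\,L^\dagger,\qquad L=u\otimes v\ \text{ or }\ (u\otimes v)S.\;} \tag{9}
$$

*Here $u,v\in SU(2)$, and $L$ does not depend on $\rho_{\rm in}$. Every such $L$ is compatible with the rates and the symmetry.*

To see this, remove the phase. The real polar decomposition gives $M=LG^{1/2}$ with $L\in O(4)$, also when $G$ is singular. Since $\det S=-1$, the elements of $O(4)$ are exactly those listed in Eq. (9). Conversely, each $LG^{1/2}$ is real and reproduces $G$.

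Once $G(\Theta,\beta)$ is measured, Eq. (9) fixes the concurrence, entropy and optimal Bell variable of each event. For unpolarized beams the outgoing polarizations vanish, and the spin correlation matrix is $C=O_1AO_2^T$ with $O_{1,2}\in SO(3)$. Exchange needs no separate treatment here, because $A$ and $A^T$ have the same $a_i$. The formulas of Refs. [10,15] then give

$$
\mathcal C=\max\left\{0,\tfrac12(a_1+a_2+a_3-1)\right\},\qquad
\mathcal B_{\max}=2\sqrt{a_1^2+a_2^2}. \tag{10}
$$

For elastic scattering, time reversal has long been known to relate final spin correlations to initial asymmetries [16]. For an inelastic process those relations involve the reverse reaction. Equation (9) uses only the observed reaction and covers all beam polarizations.

### D. Annihilation to All Orders

For $e^+e^-\to f\bar f$, unitary symmetries give statements that allow arbitrary absorptive parts and partial waves. Let $z$ be the beam axis, $n$ the normal to the scattering plane, and $x$ the remaining axis. The helicity axes $k$ and $r$ follow from $z$ and $x$ by a rotation about $n$. On a fermion–antifermion pair, $CP$ acts as $S$, and reflection in the scattering plane acts as $\sigma_n\otimes\sigma_n$.

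**Result 3.** *(a) Suppose that $CP$ is conserved, the initial spin singlet does not react, and $\operatorname{rank}G\ge2$. Then some pure product beam state yields a maximally entangled pair.*

*(b) If $C$ and $P$ are conserved, the pair produced by unpolarized beams obeys*

$$
\mathcal C\ge\tfrac12(C_{kk}+C_{rr}-C_{nn}-1)=\tfrac12(A_{zz}+A_{xx}-A_{nn}-1). \tag{11}
$$

*Whenever the bound is positive, an amplitude with the same $G$ and the same symmetries attains it.*

For (a), $M$ commutes with $S$ and annihilates the singlet $e_4$. Its image therefore contains a complex plane in the triplet space $\mathbb C^3$. That plane imposes at most two real conditions on $\mathbb R^3$, so it contains a real vector $M\psi_0\ne0$. The monic quadratic $(\psi_0+te_4)^T(\psi_0+te_4)$ has a root $t$, which gives the required product state.

For (b), consider the projector

$$
\Pi=\tfrac14(1+S)(1-\sigma_n\otimes\sigma_n)=\tfrac14(1+\sigma_z\otimes\sigma_z+\sigma_x\otimes\sigma_x-\sigma_n\otimes\sigma_n).
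$$

It projects on a Bell state, is invariant under rotations about $n$, and commutes with $M$. Hence $\operatorname{Tr}(\Pi MM^\dagger)=\operatorname{Tr}(\Pi G)$, and Eq. (4) gives Eq. (11).

For attainment, note that $G$ is block diagonal on the joint eigenspaces of the two symmetries. These have dimensions 1, 1 and 2, and each is spanned by Bell states. A block-diagonal $U$ makes $UGU^\dagger$ diagonal in those states. If the weight of $\Pi$ exceeds $1/2$, the concurrence then equals the bound.

The equality in Eq. (11) is a spin identity of the classical type [9,17], which we use here as an optimal entanglement bound. Part (a) should be compared with Ref. [5], where transverse beams are shown to give Bell states in tree-level QED. A setting that gives a Bell state exists for every $CP$-conserving interaction meeting the hypotheses, although it need not be transverse.

## III. Observability with Polarized Beams

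Below, Standard Model asymmetries serve only to indicate what a measurement would find. We write $c_\Theta=\cos\Theta$ and $s_\Theta=\sin\Theta$.

### A. Entanglement in $e^-e^-\to e^-e^-$

The high-energy asymmetries familiar from Møller polarimetry are

$$
A_{zz}=-\frac{s_\Theta^2(7+c_\Theta^2)}{(3+c_\Theta^2)^2},\qquad
A_{nn}=-A_{xx}=\frac{s_\Theta^4}{(3+c_\Theta^2)^2},
$$

with all others zero. Thus $a_1=|A_{zz}|$ and $a_2=-a_3=A_{nn}$, and Eq. (8) becomes

$$
\mathcal C_*=\frac{s_\Theta^2}{1+c_\Theta^2}. \tag{12}
$$

Any exclusive amplitude that reproduces these rates can generate concurrence at least $3/5$ at $\Theta=60^\circ$, and arbitrarily close to 1 at $90^\circ$. The particles are stable, and no outgoing spin is analyzed. The beam polarizations must be calibrated by a different process.

### B. Quantum Tomography in $e^+e^-\to\gamma^*\to f\bar f$

When electron chirality is conserved, $A_{zz}=1$ and $A_{xx}=-A_{nn}\equiv a$. Polarize both beams along one transverse axis with signed degrees $P$ and $P'$, and let $\phi$ be the angle between that axis and the scattering plane. Equations (2) and (11) give

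$$
\frac{d\sigma}{d\Omega}=\sigma_0(1+PP'a\cos2\phi),\qquad \mathcal C\ge a, \tag{13}
$$

where $\mathcal C$ refers to unpolarized production. Under the hypothesis of Result 2, $\mathcal C=|a|$ and $\mathcal B_{\max}=2\sqrt{1+a^2}$.

A pointlike vector current has $a=\beta^2s_\Theta^2/(2-\beta^2s_\Theta^2)$. This is the concurrence calculated in Ref. [3] for $q\bar q\to t\bar t$, which has the same spin structure. It is now read directly from an azimuthal distribution.

Equation (11) is linear, so it also holds for a state averaged over a bin in the helicity basis. With $N$ events and uniform azimuthal acceptance, $2\langle\cos2\phi\rangle/(PP')$ is an unbiased estimator of the average $a$. Since $\cos^22\phi$ has expectation $1/2$,

$$
\Delta a^{\rm stat}=\frac{\sqrt{2-(PP'a)^2}}{|PP'|\sqrt N}. \tag{14}
$$

For $|PP'|\ge0.55$ this is below the decay-approach error $3\sqrt3/(2\sqrt N)$ of Ref. [3]. It exceeds the kinematic error quoted there, which treats the amplitude as exactly known.

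### C. Quantum Tomography in $e^+e^-\to\gamma^*/Z\to\mu^+\mu^-$

Chiral couplings violate the hypothesis of Result 2, but angular momentum can replace it. For massless fermions with chirality-conserving $J=1$ exchange, the nonzero amplitudes are

$$
M_{h'h}=f_{h'h}(1+hh'c_\Theta)/2.
$$

Here $h,h'=\pm1$ are the total spins along $z$ and $k$, and the four $f_{h'h}$ are arbitrary complex numbers.

The polar distribution $G_{hh}(\Theta)$ of each beam helicity determines both $|f_{h'h}|$. It therefore fixes the outgoing polarization for unpolarized beams, $B=\sum h'|M_{h'h}|^2/\operatorname{Tr}G$. The $2\times2$ matrices $MM^\dagger$ and $G$ have equal spectra, as also used in Ref. [7]. Equating the lengths of their Bloch vectors and using $\mathcal C=2|\rho_{+-}|$ gives

$$
\mathcal C^2=\frac{(G_{++}-G_{--})^2+4|G_{+-}|^2}{(\operatorname{Tr}G)^2}-B^2. \tag{15}
$$

This determines the state up to a spin rotation about $k$, without input values for the couplings.

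## IV. Discussion and Conclusions

Production rates constrain the outgoing spins even when the amplitude is unknown. Without symmetry, Eq. (7) is the exact guarantee on the concurrence that a reaction can generate. With $PT$ symmetry and no absorptive phases, Eq. (9) replaces the calculated density matrix of Ref. [3] by a measured one. Both statements are optimal for data at one kinematic point. Relations between different angles can add information, as Eq. (15) shows.

The remaining inputs cannot simply be dropped. Any unpolarized rate is reproduced by $M\propto1$, which respects every symmetry used in Sec. II and creates no entanglement. Our method therefore needs polarized beams and does not apply at the LHC. Some control of unobserved particles is also necessary, because a process that measures the incoming spins and emits a fixed product state can reproduce any $G$. Finally, our inferences are made within quantum mechanics and do not test local realism, in agreement with Ref. [18].

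## Appendix A: Steps in the Proof of Result 1

In the magic basis $\tilde G=G^*$. For $M=UG^{1/2}$ we have $MM^T=UG^{1/2}(G^{1/2})^*U^T$. The singular values of $MM^T$ are therefore $\lambda_1,\dots,\lambda_4$ for every $U$.

We use two published theorems.

- **Takagi** [19]. A complex symmetric matrix $Q$ equals $VDV^T$, with $V$ unitary and $D$ the diagonal matrix of its singular values. In particular, its largest singular value is the maximum of $|u^TQu|$ over complex unit vectors $u$.
- **Brickman** [20]. For real symmetric $d\times d$ matrices $Q_1,Q_2$ with $d\ge3$, the set $\{(x^TQ_1x,x^TQ_2x):x\in\mathbb R^d,\ |x|=1\}$ is convex.

### 1. Singular $G$

If the rank is at most two, choose $U$ to map the range of $G$ into $|{\uparrow}\rangle\otimes\mathbb C^2$. Every output is then a product state.

If the rank is three, let $\kappa$ span the kernel of $M$. Whenever $\kappa^T\psi_0\neq0$, the polynomial $(\psi_0+t\kappa)^T(\psi_0+t\kappa)$ is nonconstant and has a root. So $M\psi_0$ is the output of a product state, and such outputs are dense in the image of $M$.

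The image imposes at most two real conditions on $\mathbb R^4$, so it contains a nonzero real vector. Hence $\mathcal E(M)=1$ for every $U$. This agrees with Eq. (7), since $2\le\operatorname{rank}MM^T\le3$ gives $\lambda_1>0=\lambda_4$.

### 2. An amplitude that attains the bound

Now let $G$ be invertible. A vector $w\neq0$ is the output of a product state exactly when

$$
p(w)\equiv w^TQw=0,\qquad Q=(MM^T)^{-1}. \tag{A1}
$$

Write $G^{1/2}(G^{1/2})^T=V\Lambda V^T$ with $\Lambda=\operatorname{diag}(\lambda_i)$, and take $M=V^\dagger G^{1/2}$. Then $Q=\Lambda^{-1}$. With $\mu=2\lambda_1\lambda_4/(\lambda_1+\lambda_4)$, every solution of Eq. (A1) satisfies

$$
|w^Tw|=|w^T(1-\mu\Lambda^{-1})w|\le\frac{\lambda_1-\lambda_4}{\lambda_1+\lambda_4}\,w^\dagger w. \tag{A2}
$$

If $\lambda_1=\lambda_4$, this $M$ is proportional to an element of $O(4,\mathbb C)$. It is then a tensor product, possibly followed by $S$, so $G$ factorizes. Conversely, $G=G_1\otimes G_2$ gives $G\tilde G=\det G_1\det G_2\cdot1$.

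### 3. No amplitude falls below the bound

Let $M$ be any invertible amplitude and put $\gamma=\mathcal E(M)$. We may assume $\gamma<1$. Let $q_1$ and $q_4$ be the largest and smallest singular values of $Q$. Since $q_1/q_4=\lambda_1/\lambda_4$, we must show that

$$
\frac{q_1}{q_4}\le\frac{1+\gamma}{1-\gamma}. \tag{A3}
$$

*Step 1: normalization.* Real vectors have concurrence 1, so $p$ has no zero on the real unit sphere. By Brickman's theorem its values there form a compact convex subset of $\mathbb C$ that avoids the origin.

Let the real unit vector $y$ minimize $|p|$. Multiply $Q$ by a complex constant so that $p(y)=1$. This changes neither the zeros of $p$ nor $q_1/q_4$. The point of the convex set nearest the origin is now 1, so $\operatorname{Re}p\ge1$ on the real unit sphere. Equivalently, $\operatorname{Re}Q\ge1$ as a real symmetric matrix.

For a complex unit vector $v$,

$$
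|Qv|\ge\operatorname{Re}(v^\dagger Qv)=v^\dagger(\operatorname{Re}Q)v\ge1.
$$

Thus $q_4\ge1$. It remains to show that $|p(u)|\le(1+\gamma)/(1-\gamma)$ for every complex unit vector $u$.

*Step 2: reduction to two roots.* Write $u=\alpha_0y+\alpha_1z$, with $|z|=1$, $y^Tz=0$ and $|\alpha_0|^2+|\alpha_1|^2=1$. Choose the phase of $z$ so that $\zeta=z^Tz\in[0,1]$. Factor

$$
p(ty+z)=(t-t_1)(t-t_2).
$$

Each $t_jy+z$ solves Eq. (A1), so

$$
|t_j^2+\zeta|\le\gamma(1+|t_j|^2). \tag{A4}
$$

The triangle inequality then gives $1+|t_j|^2\le(1+\zeta)/(1-\gamma)$.

Define unit vectors $\xi_j=(1,-t_j^*)^T/\sqrt{1+|t_j|^2}$ and their overlap $\omega=|\xi_1^\dagger\xi_2|$. The largest eigenvalue of $\xi_1\xi_1^\dagger+\xi_2\xi_2^\dagger$ is $1+\omega$. With $\alpha=(\alpha_0,\alpha_1)^T$, it follows that $|\xi_1^\dagger\alpha|\,|\xi_2^\dagger\alpha|\le(1+\omega)/2$. Since $p(u)=(\alpha_0-t_1\alpha_1)(\alpha_0-t_2\alpha_1)$,

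$$
|p(u)|\le\frac{(1+\zeta)(1+\omega)}{2(1-\gamma)}. \tag{A5}
$$

If $\zeta\le\gamma$, the bound $\omega\le1$ finishes the proof. Assume from now on that $\zeta>\gamma$.

*Step 3: the roots lie on opposite sides of the real axis.* A real $t$ violates Eq. (A4) when $\zeta>\gamma$. Write $z=x\cos\chi+ix'\sin\chi$, with $x,x',y$ real and orthonormal, $0\le\chi\le\pi/4$ and $\zeta=\cos2\chi$. Decreasing $\chi$ to zero increases $\zeta$, so neither root meets the real axis.

At $\chi=0$, deform $Q$ linearly to the identity. The polynomial stays monic and the real part of the matrix stays positive definite, so again no root is real. The final polynomial is $t^2+1$. By continuity, $\operatorname{Im}t_1$ and $\operatorname{Im}t_2$ have opposite signs.

*Step 4: the overlap is bounded.* Map each root to the unit sphere by

$$
\mathbf r=(X,Y,Z)=\frac{(2\operatorname{Re}t,\ 2\operatorname{Im}t,\ |t|^2-1)}{1+|t|^2},
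$$

so that $\omega^2=(1+\mathbf r_1\cdot\mathbf r_2)/2$. The identity $|t^2+\zeta|^2=(|t|^2-\zeta)^2+4\zeta(\operatorname{Re}t)^2$ turns Eq. (A4) into

$$
W^2+\zeta X^2\le\gamma^2,\qquad W=\tfrac12\left[1-\zeta+(1+\zeta)Z\right].
$$

Set $R=(1-\zeta+2\gamma)/(1+\zeta)$, which lies in $[0,1)$. Then

$$
R^2-Z^2=\frac{4(\gamma+W)(\gamma-W+1-\zeta)}{(1+\zeta)^2}\ge\frac{\gamma^2-W^2}{\zeta}\ge X^2.
$$

The first inequality holds because $\gamma+W\ge0$, $\gamma-W\le2\gamma<2\zeta$, and

$$
4\zeta(\gamma-W+1-\zeta)-(1+\zeta)^2(\gamma-W)=(1-\zeta)\left[4\zeta-(1-\zeta)(\gamma-W)\right]\ge0.
$$

Both roots therefore have $X^2+Z^2\le R^2$ and $Y^2\ge1-R^2$. By Step 3, $Y_1Y_2<0$. Hence $\mathbf r_1\cdot\mathbf r_2\le2R^2-1$, which means $\omega\le R$.

Finally, $(1+\zeta)(1+R)=2(1+\gamma)$, so Eq. (A5) gives Eq. (A3). Together with Eq. (A2), this proves Result 1. ∎

## Appendix B: Radiation, Backgrounds and Broken Symmetry

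Unobserved radiation, backgrounds and finite bins replace $M$ by a family $M_0,M_1,\dots$, with

$$
G=\sum_mM_m^\dagger M_m,\qquad \rho\propto\sum_mM_m\rho_{\rm in}M_m^\dagger.
$$

Terms proportional to $M_0$, such as factorized soft emission, can be merged into it. The parameters $\epsilon$ below must be bounded independently, since $G$ does not determine them.

**Result 1.** Suppose $G$ is invertible and $M_0^\dagger M_0\ge(1-\epsilon)G$, with $\epsilon<1$. This says that the contamination is at most $\epsilon$ for every initial spin state.

Then $M_0=KG^{1/2}$, where the singular values of $K$ lie in $[\sqrt{1-\epsilon},1]$. The extreme singular values of $M_0M_0^T$ obey $\lambda_1'\ge(1-\epsilon)\lambda_1$ and $\lambda_4'\le\lambda_4$, so Eq. (7) gives $\mathcal E(M_0)\ge\mathcal C_*(G)-\epsilon$.

The pure state $M_0\psi$ has weight $\eta\ge1-\epsilon$ in $\rho$. Equation (4), with the real vector closest to that state, gives $\mathcal C(\rho)\ge\eta[1+\mathcal C(M_0\psi)]-1$. Therefore

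$$
\sup_\psi\mathcal C(\rho)\ge\mathcal C_*(G)-3\epsilon. \tag{B1}
$$

**Result 2, unpolarized beams.** After any choice of overall phase, let $M_R=\operatorname{Re}M_0$ and $\epsilon=1-\operatorname{Tr}(M_R^TM_R)/\operatorname{Tr}G$. Then

$$
\operatorname{Re}\rho=\frac{M_RM_R^T}{\operatorname{Tr}G}+E,\qquad
\frac{\operatorname{Re}G}{\operatorname{Tr}G}=\frac{M_R^TM_R}{\operatorname{Tr}G}+E',
$$

where $E$ and $E'$ are positive semidefinite with trace $\epsilon$. The two leading terms have the same spectrum. Adding $E$ or $E'$ raises the ordered eigenvalues by nonnegative amounts that sum to $\epsilon$. Any sum of corresponding eigenvalues thus differs between the two matrices by at most $\epsilon$.

Let $c_j$ be the signed singular values of the outgoing correlation matrix $C$. By Eq. (5), $(1+a_j)/2$ is the sum of the first and $(j+1)$th eigenvalues, and the same holds for $c_j$. Using also Eq. (4),

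$$
|c_j-a_j|\le2\epsilon,\qquad
\mathcal C\ge\tfrac12(a_1+a_2+a_3-1)-2\epsilon. \tag{B2}
$$

An absorptive or $PT$-violating amplitude of relative size $\delta$ contributes only $O(\delta^2)$ to $\epsilon$.

**Result 3(b).** The trace identity holds separately for each $M_m$ that commutes with $\Pi$. If the others carry a fraction $\epsilon$ of the unpolarized rate, then $\operatorname{Tr}(\Pi\rho)\ge\operatorname{Tr}(\Pi G)/\operatorname{Tr}G-\epsilon$. The bound on $\mathcal C$ in terms of the asymmetries is lowered by at most $2\epsilon$.
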